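# High order symmetries of a symplectic K3 surface

Claude

*Autonomous unpublished manuscript*

Let $(M,\omega)$ be a closed connected symplectic 4-manifold with $c_1=0$ and $b_1=0$, and let $G$ be a finite group of symplectomorphisms of $M$. Fix an invariant almost complex structure tamed by $\omega$. Its canonical bundle is trivial and $H^1(M,\mathbb Z)=0$, so averaging logarithms produces a nowhere vanishing $(2,0)$-form $\Omega$ with $g^*\Omega=\chi(g)\Omega$. The character $\chi$ is independent of the choices, and gives an exact sequence
$$1\longrightarrow G_0\longrightarrow G\overset{\chi}{\longrightarrow}N\longrightarrow1,\qquad N\cong\mathbb Z_m .$$
We call the action *pure* if $G_0=1$.

For a holomorphic action on a K3 surface, $N$ is the non-symplectic part of $G$, and $\varphi(m)\le20$. Xiao [X] proved that $m\ne60$. For $m=38,44,48,50,54,66$ he showed that there is exactly one surface with a pure action, and that the action is unique, except that there are two for $m=38$ (see also [MO]). The holomorphic classification was extended to $\varphi(m)\ge12$ in [Br] and completed in [BH].

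Without a complex structure, $M$ is known to have the Betti numbers and signature of a K3 surface ([Ba], [L]). Chen and Kwasik [CK] found restrictions on $G$. Chen [C] studied the fixed points in prime order, and proposed recovering $M$ from a configuration of surfaces in the resolved quotient.

Our purpose is to remove the complex structure from the hypotheses of Xiao's theorem, and of the classification for most other orders.

**Theorem.** *In each of the following cases, $M$ has a $G$-invariant complex structure for which it is a K3 surface and $\omega$ is a Kähler form:*

1. *$m\ge15$, the group $G$ being arbitrary;*
2. *the action is pure, and $m$ divides neither $8$ nor $12$;*
3. *the action is pure, and some $g\neq1$ has a fixed point where its eigenvalues are not $\chi(g)^2,\chi(g)^{-1}$.*

**Corollary.** *One always has $\varphi(m)\le20$ and $m\ne60$. A pure action of order $38,44,48,50,54$ or $66$ is symplectomorphic to one of Xiao's actions with an invariant Kähler form. Up to diffeomorphism there is exactly one pair $(M,G)$ for each of these orders, except that there are two for $m=38$.*

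The corollary uses Xiao's theorem and does not reprove it. To prove the theorem we deform the configuration in the quotient to a complex one. Such deformations are known for divisors $D$ with $K+D$ zero or of negative area ([LM], [LN]), whereas here its area is positive. We use the minimal model program for $K+\frac12D$, as Palka [P] does for cuspidal curves, and extractions in the style of [KM]. We then apply the Riemann existence theorem, following ideas of Edmonds [E] and Orevkov [O].

## §1. General facts

Almost complex structures are tamed by some symplectic form unless stated otherwise, and curves are closed and $J$-holomorphic. A *pair* $(Y,D)$ is a closed almost complex 4-manifold with a reduced curve $D$ near whose singular points $J$ is integrable. If $D$ has simple normal crossings (SNC), we call the pair *standard* when $J$ can be joined to an integrable structure by a smooth path of tamed structures keeping $D$ holomorphic. We allow $D$ to move by an isotopy.

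**Lemma 1** (cf. [Si]). *Let $J_t$ be a path of structures making an SNC curve $D$ holomorphic. After a $C^0$-small change keeping $D$ holomorphic, all $J_t$ are integrable near $D$. An endpoint which already has this property need not be changed.*

**Proof.** Two nearby structures $J,J'$ can be interpolated by applying a cut-off to $(J'+J)^{-1}(J'-J)$. This preserves common complex lines, and tameness is an open condition.

Mark the nodes of $D$ and one point on each component. At these points choose charts with complex-linear differential in which the branches are axes, and interpolate with the structures of the charts.

Outside small discs, $D$ is an open Riemann surface. Extend the holomorphic structure of its normal bundle from the ends. Choose a tubular neighbourhood which is complex-linear along $D$ and holomorphic near the ends. This gives an integrable structure agreeing with $J_t$ along $D$, and we interpolate again.

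The choices can be made smoothly in $t$ with prescribed endpoints. At an endpoint already integrable near $D$, take holomorphic charts and holomorphic tubular neighbourhoods; the latter exist because open Riemann surfaces are Stein. **QED**

The same construction, with linearising charts, gives an invariant $\omega$-tame structure on $M$ which is integrable near the locus $\Sigma$ where $G$ does not act freely. We fix such a structure.

**Lemma 2.** *Let $\phi:W\to Y$ be a surjective pseudo-holomorphic map of closed almost complex 4-manifolds, not assumed tamed. Suppose that its critical values lie in a finite union of curves and points, over a neighbourhood of which both structures are integrable. Then $W$ is tamed if and only if $Y$ is.*

**Proof.** Suppose $\sigma$ tames $Y$. Some combination of the contracted curves is $\phi$-ample. Patching local metrics by a partition of unity from $Y$ gives a curvature form $\eta$ positive on $\ker d\phi$. Then $\phi^*\sigma+\varepsilon\eta$ tames $W$.

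If $Y$ is not tamed, it carries a non-zero exact positive current [Su]. Pull it back, using plurisubharmonic potentials near the critical values. The result is non-zero, positive and exact, so $W$ is not tamed. **QED**

Blow-ups and contractions of $(-1)$-curves are local holomorphic constructions depending smoothly on parameters. By Lemmas 1 and 2 they can be performed along a path. So standardness is unchanged by blowing up a point of $D$ and taking the reduced total transform, and we define it for any pair by means of an SNC model. We may also add to $D$ curves having normal crossings outside $D$, and apply Lemma 1 to an SNC model. If the enlarged pair is standard, so is the original one.

*Until the end of §3, the action is pure and not free.* (A free action has order dividing $(e+\operatorname{sign})/4=2$.)

Let $Y$ be the minimal resolution of $M/G$, and let $D=\sum D_i$ consist of the branch curves and the exceptional curves. The stabilisers are cyclic, so $D$ is SNC. The form $\Omega^{\otimes m}$ gives, in rational cohomology,
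$$K_Y+\Delta\equiv0,\qquad \Delta=\sum a_iD_i,\qquad 0<a_i<1. \tag{1}$$
A branch curve of index $n$ has coefficient $1-1/n$. An exceptional curve is rational, and its coefficient is positive because no non-trivial stabiliser lies in $SL_2$.

**Lemma 3.** *The surface $Y$ is rational, $e(Y\setminus D)\ge0$, and $G$ acts faithfully on an invariant maximal positive subspace $H^+\subset H^2(M,\mathbb R)$.*

**Proof.** By Lemma 2, $Y$ is tamed. Its canonical class has negative area and $b_1=0$, so it is rational [Liu].

The number $e(Y\setminus D)$ is the multiplicity of $\chi$ in the equivariant Euler characteristic of $M\setminus\Sigma$. The cells of $\Sigma$ have non-trivial stabilisers, so they contribute no faithful character. Hence it is the multiplicity of $\chi$ in $H^2(M,\mathbb C)$.

The quotient by a subgroup of prime order has $b^+=1$, since it is either rational or has $e=12$ and signature $-8$. As $b^+(M)=3$, the last assertion follows. **QED**

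The next lemma is well known (cf. [KM]).

**Lemma 4.** *Let $R=\sum R_j$ be a connected negative definite curve without $(-1)$-curves on a complex surface, and $C$ a reduced curve with no component in $R$. Define weights by $(2K+C+\sum w_jR_j)R_i=0$. If all $w_j<1$ and they are not all zero, then $R$ is a chain of smooth rational curves of one of two types:*

- *Type A: $k-1$ curves of square $-2$. Only the first meets $C$, once and transversally. The weights are $\frac{k-1}k,\dots,\frac1k$.*
- *Type B: $n$ curves of squares $-3,-2,\dots,-2$, disjoint from $C$. The weights are $\frac{2n}{2n+1},\frac{2n-2}{2n+1},\dots,\frac2{2n+1}$.*

**Proof.** The singularity is log terminal, so $R$ is an SNC tree of rational curves. Solving the equations on a subconfiguration gives lower bounds for the weights.

Say that $R_j$ carries $(K+C)R_j\geq0$ sources. Two sources on one curve give it weight at least $1$. Two nearest sources on different curves give weight $1$ on the chain joining them. So there is exactly one source.

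If $R$ is not a chain starting at the source, it contains such a chain whose last curve has two further neighbours. This configuration has weight $1$ on the chain and $\frac12$ on the two neighbours, a contradiction. **QED**

We call the first and last curves of these chains the *head* and the *tail*.

**Lemma 5.** *Suppose all $a_i\le\frac12$. Then every $g\ne1$ has eigenvalues $\chi(g)^2,\chi(g)^{-1}$ at each of its fixed points, and $m$ divides $8$ or $12$.*

**Proof.** All reflections have order $2$. In a local toric model, an exceptional curve with $a_i=\frac12$ would correspond to a lattice vector $(u,v)$ with $u,v>0$ and $u+v=\frac12$. This is an element of determinant $-1$ which is not a reflection. By purity it has order $2$, which is absurd.

So Lemma 4 applies at each singular point of $M/G$, with $C$ the branch curve. In type A the stabiliser acts with determinant $1$ on coordinates $(x,y^2)$. In type B it is $\frac1{2n+1}(1,n)$. In both cases, and also over smooth points, the eigenvalues satisfy $\alpha\beta^2=1$. Since $\alpha\beta=\chi(g)$, the first assertion follows.

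Let $g$ have order $n\ge3$, with $\chi(g)=\zeta$ and $\nu$ fixed points. By Lemma 3 its eigenvalues on $H^+$ are $1,\psi,\bar\psi$, with $\psi$ of order $n$. Adding the Lefschetz and $G$-signature formulas gives
$$2+\psi+\bar\psi=\nu\,\frac{1+\zeta}{(\zeta^2-1)(\zeta^{-1}-1)},\qquad\text{hence}\qquad \nu=|1-\zeta|^2|1+\psi|^2 .$$
For $n\ge13$, choosing $\zeta=e^{2\pi i/n}$ gives $0<\nu<1$. For $n=5,7,9,11$, the valuation of $\nu$ at the prime dividing $n$ is $2/\varphi(n)$, which is not an integer. Thus $m\in\{2,3,4,6,8,12\}$. **QED**

We use the following facts on a rational surface with a tamed structure. The first two come from Seiberg–Witten theory; see [Z, §2 and Theorem 1.1].

**(a)** If $A^2\ge KA$ and $K-A$ is not effective, then $A$ is effective. If the inequality is strict, $A$ has a representative through any point. In particular, rational classes of positive square and positive area have effective multiples.

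**(b)** Every $K$-negative extremal ray of the closed cone of curves is spanned by a smooth rational curve.

**(c)** The class of a $(-1)$-curve stays effective along any path of tamed structures, and two distinct such classes intersect non-negatively [M].

**(d)** A primitive nef class $F$ with $F^2=0$ and $KF<0$ is the fibre class of a *ruling*. This is a fibration over $S^2$ by holomorphic spheres, with finitely many reducible fibres of the same forms as on complex surfaces.

For (d), note that (a) gives a curve of class $F$ through every point. By the Hodge index theorem, its components have class $F$ or negative square. The latter are finite in number by Gromov compactness. Adjunction, automatic transversality and Zariski's lemma then give the assertion.

Let $D$ be the curve of a pair with a ruling. Applying Lemma 1 to $D$ and the reducible fibres makes the projection smooth, and holomorphic near these fibres. Tangencies of $D$ with other fibres are isolated and contribute positively to the Hurwitz formula. Call a fibre *special* if it is reducible, lies in $D$, or meets $D$ in fewer than $DF$ points. A second application of Lemma 1 makes the projection holomorphic near all special fibres. No new ones appear, by the count of $b_2$ and the Hurwitz formula. We always prepare rulings in this way.

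For a negative definite curve $\Gamma$, let $Z$ denote its topological contraction. Write $A_Z$ for the orthogonal projection of a class $A$ to $\Gamma^\perp$, and put $\rho(Z)=\dim\Gamma^\perp$.

**Lemma 6.** *Let $\Theta$ be an effective $\mathbb Q$-divisor. Suppose that $L=(K+\Theta)_Z$ is not nef and $\rho(Z)\ge2$. Then either there is an irreducible curve $E$ with $LE<0$ and $E_Z^2<0$, or $\rho(Z)=2$ and there is a ruling $F$ with $\Gamma$ vertical and $(K+\Theta)F<0$.*

**Proof.** For a taming class $H$, the difference $H_Z-H$ is effective. Thus $H_ZE\ge HE$ for irreducible $E\not\subset\Gamma$. It follows that the projection of the closed cone of curves is closed and contains no line. Choose an $L$-negative extremal ray of it. This is the image of an extremal ray $\xi$ of the original cone, and (a) gives $\xi^2\le\xi_Z^2\le0$.

If $\xi$ is negative on a curve, it is spanned by that curve. Otherwise it is nef, so $\xi^2=0$, $\xi=\xi_Z$ and $K\xi\le L\xi<0$; then (b) applies. In either case $\xi$ is spanned by a curve $E$.

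If $E_Z^2=0$, then $E_Z$ is nef and $K$-negative, so (d) gives a ruling. By extremality each fibre has one component outside $\Gamma$. Hence $\rho(Z)=2$. **QED**

*Assume from now on that some $a_i>\frac12$.* We have $K+\frac12D\equiv\sum(\frac12-a_i)D_i$, and the components with positive coefficient are exceptional. Projecting a taming class orthogonally to them gives a nef class on which $K+\frac12D$ is negative.

Start with $\Gamma=\emptyset$ and $\Theta=\frac12D$, and repeatedly add to $\Gamma$ the curve given by Lemma 6. At each stage $K+\frac12D-L$ is effective with support $\Gamma$, so $L$ is never nef. We finish in one of two situations:

- there is a ruling with $DF\le3$;
- $\rho(Z)=1$, and $L$ is negative on every curve outside $\Gamma$.

## §2. The case of Picard number one

Suppose $\rho(Z)=1$. In the expression of $L-K_Y$ as a divisor, a component of $\Gamma$ has coefficient less than $\frac12$, and less than $0$ if it is not in $D$.

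By (1), the components of $\Gamma$ outside $D$ are $(-1)$- or $(-2)$-spheres. By negative definiteness they have normal crossings. Make $J$ integrable near $D\cup\Gamma$, and contract $(-1)$-curves in $\Gamma$ as long as possible. Let $V$ be the result, $R$ the remaining curves of $\Gamma$, and $D_V$ the image of $D$.

The coefficients on $R$ are non-negative, so $D_V=C+R$ for some curve $C$. By (1), the points of $V$ blown up in $Y$ are singular points of $D_V$. It is therefore enough to prove that $(V,D_V)$ is standard.

A connected component of $R$ consisting of $(-2)$-curves disjoint from $C$ would have coefficient zero in $\Delta$. Thus $R$ is a union of chains as in Lemma 4. A point of multiplicity at least $3$ on $C$ would be blown up in $Y$ and give a coefficient at least $\frac12$. Thus *$D_V$ has only double points*.

We have
$$C_Z=C+\sum_{\rm A}w_jR_j,\qquad K_Z=K_V+\tfrac12\sum_{\rm B}w_jR_j .$$
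By (1) and the negativity of $L$, we have $C_Z\equiv-\lambda K_Z$ with $1<\lambda<2$. The number $d=-K_VC=\lambda K_Z^2$ is a positive integer, so $K_Z^2>\frac12$. Put $p=p_a(C)$ and $\alpha=\sum_{\rm A}(1-1/k)$. Noether's formula and adjunction give
$$K_Z^2=9-\sum_{\rm A}(k-1)-\sum_{\rm B}\frac{2n^2}{2n+1}, \tag{2}$$
$$(\lambda-1)d=2p-2+\alpha. \tag{3}$$
If there is no chain of type B, then $K_Z^2$ is an integer, and $K_Z^2<d<2K_Z^2$ forces $K_Z^2\ge2$.

For a curve $E\not\subset R$, put $x=-K_ZE$, $y=C_ZE$ and $z=E_Z^2$. Since $\rho(Z)=1$, these are positive and
$$x<y=\lambda x<2x,\qquad K_Z^2=x^2/z,\qquad d=xy/z. \tag{4}$$
The inequality $y<2x$ reads
$$CE+\sum w_jR_jE<-2K_VE. \tag{5}$$
A chain met once by $E$ contributes the following amount to $z-E^2$:

| | head | second curve | tail |
|---|---|---|---|
| A | $\frac{k-1}{k}$ | $\frac{2(k-2)}k$ | $\frac{k-1}k$ |
| B | $\frac n{2n+1}$ | $\frac{3(n-1)}{2n+1}$ | $\frac{2n-1}{2n+1}$ |

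**Lemma 7.** *If $R\ne\emptyset$, then $V$ has a ruling $F$ such that $D_VF\le3$, or such that $D_VF=4$ and one of the following holds:*

*(i) $RF=1$;*

*(ii) the horizontal part of $R$ consists of two sections, one of which meets the rest of $D_V$ in only one point.*

**Proof.** By (5) every ruling has $CF\le3$, so $RF\le1$ always suffices.

Let $\mathcal T$ consist of the heads of all chains of type B. If there are none, let it be the head of one longest chain of type A. Apply Lemma 6 on $V$, with $\Gamma=R-\mathcal T$ and $\Theta=0$.

Suppose first that it gives a ruling. Then $\mathcal T$ is a single curve $T$. Assume $q=TF\ge2$.

- In type A, $K_Z^2=4k/(q^2(k-1))\ge2$ forces $q=k=2$. By (2), $R$ has six vertical components, all disjoint.
- In type B put $\ell=n/(2n+1)$. Then $K_Z^2=(2-q\ell)^2/(q^2\ell)>\frac12$, with $2-q\ell>0$, forces $q=2$. Now (4) gives $CF=2$ and $d=(n+1)/n$. So $n=1$ and $K_Z^2=\frac43$, and $R$ has seven vertical components.

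A reducible fibre consists of a $(-1)$-curve of multiplicity $2$, with either two disjoint $(-2)$-curves or a chain of three. In both cases above, $T$ is disjoint from the rest of $R$, so it ramifies at each reducible fibre. There are thus at most two such fibres, a contradiction. Hence $RF=1$.

Otherwise Lemma 6 gives a $(-1)$-curve $E$ with $E+R-\mathcal T$ negative definite. Thus $E$ meets $R-\mathcal T$ at most once, in an end $S$ of one of its chains. Write $S',S''$ for the successive curves beyond $S$. Each divisor $F$ below is orthogonal to its components and has $KF=-2$, so it defines a ruling.

*Case 1: $E\mathcal T=0$.* As $z>0$, the curve $S$ is the second curve of a chain with head $T\in\mathcal T$, and $k\ge5$ or $n\ge5$. According to the type, take
$$F=T+2S+2E+S'\qquad\text{or}\qquad F=T+3S+3E+2S'+S''.$$
Then $RF=1$.

*Case 2: $\mathcal T=T$ has type A, and $ET>0$.* Here $z=1/K_Z^2\le\frac12$. Meeting the chain of $T$ twice would give $z\ge1$. So $ET=1$, and $S$ is an end of another chain, with parameter $k'\le k$. Moreover
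$$\frac1k+\frac1{k'}+\frac1{K_Z^2}=1.$$
Take $F=T+2E+S$. If $S$ is not a head, then $E\not\subset C$ and $w_T+w_S\ge1$. By (5), $CE=0$, and $D_VF=3$.

If $S$ is a head, then $CF=2+2CE$ is even, hence at most $2$. For $k'\le3$ we get $D_VF\le3$ or (ii). Otherwise $k=k'=4$, $K_Z^2=2$ and $d=3$. Then (2) gives $\alpha=2$, while $(\lambda-1)d=\frac32$. This contradicts (3).

In the remaining cases $\mathcal T$ has type B, and (5) gives $E\mathcal T\le2$.

*Case 3: $E\mathcal T=2$.* Here $CE=0$ and $x\le\frac13$. As $0<y<\frac23$, the curve $S$ lies in a chain of type A and $y=1/k$. Also $z\ge\frac{k-1}k-x$, with equality only if $E$ meets two different heads. Hence
$$d\le\frac{x}{k-1-kx}\le\frac1{2k-3}.$$
So $k=2$ and $d=1$, and $E$ meets two chains with $n=1$. It follows that $\lambda=\frac32$ and $K_Z^2=\frac23$, and that $C$ is irreducible with coefficient $\frac23$ in $\Delta$. By (3), $p\le1$.

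Let $s\ge2$ be the number of chains of type B. Then
$$e(V\setminus D_V)=3-s-e(C).$$
For $p=0$ this is negative. For $p=1$ we have $\alpha=\frac12$, and the other chains of type B contribute $6$ to (2). A single one cannot do so. Hence $s\ge4$ and $e(V\setminus D_V)\le-1-e(C)$.

By (1), passing to $Y\setminus D$ adds only copies of $\mathbb C^*$ over the nodes. If $C$ has a cusp, then $e(C)=2$. Only the three curves of its embedded resolution have non-negative coefficient, namely $\frac13,0,0$, and they add at most $1$ to the Euler number. In all cases $e(Y\setminus D)<0$, contradicting Lemma 3.

*Case 4: $E\mathcal T=1$.* Let $T$ be the head met by $E$, and $n$ the parameter of its chain. The curve $S$ exists because $z>0$, and $CE\le1$ by (5).

Suppose $CE=0$. Then $S$ lies in a chain of type A, and $y>x>\frac12$ shows that it is the head, with $k\ge3$. Take
$$F=T+3E+2S+S'. \tag{6}$$
We have $CF=2$. If $n\le2$ or $k\le4$, then $D_VF\le3$ or (ii) holds. Otherwise (4) gives
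$$\frac1d+\frac1{n+1}+\frac1{k-1}=1,$$
so $(n,k,d)=(3,5,2)$ and $K_Z^2=\frac{10}7$. By (2) there is just one further chain, of type A with $k=2$. Then $\alpha=\frac{13}{10}$ and $(\lambda-1)d=\frac45$, contradicting (3).

Suppose $CE=1$. By (5), $w_S<1/(2n+1)$. So $S$ is the tail of another chain, either of type A with $k\ge2n+2$, or of type B with parameter $n'\ge2n+1$. If $n=1$, the ruling (6) has $RF=1$.

Let $n\ge2$. As $y\ge1$ and $x>\frac12>z$, we have $d\ge2$ and $K_Z^2>1$. Now (2) leaves only $n=2$, with $k=6,7$ or $n'=5,6$. The respective values of $d$ are $3,\frac83,\frac73,\frac{17}8$. In the first case $K_Z^2=\frac{54}{35}$, and the other chains contribute $\frac67$ to (2). This is impossible, as each contributes $\frac23$ or at least $1$. **QED**

If $R=\emptyset$, then $V$ is a projective plane and $C$ has degree $4$ or $5$. It cannot be a smooth quintic, since a curve of coefficient $\frac35$ in $\Delta$ is exceptional, hence rational. Blow up a singular point of $C$ if there is one, and any point of $C$ otherwise. Keep the notation $(V,D_V)$ for the new pair. It has a ruling with $D_VF\le4$, of which the exceptional curve is a section. We call this the *plane case*.

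## §3. The cases with a ruling

By (1) the horizontal degree is always at least $3$. In degree $4$, the cross-ratio gives a monodromy representation in $PSL_2(\mathbb Z)$ and an equivariant map to the upper half-plane $\mathbb H$.

A puncture is a *cusp of width* $n>0$ if its monodromy is conjugate to $\tau\mapsto\tau+n$. It is *elliptic* if its monodromy has order $2$ or $3$. In order $3$, define $r\in\{1,2\}$ so that the angle of rotation is $2\pi r/3$.

**Lemma 8.** *Let $P\subset S^2$ be finite. Consider a representation $\pi_1(S^2\setminus P)\to PSL_2(\mathbb Z)$ for which each puncture is a cusp, is elliptic, or has trivial monodromy. Suppose at most two are elliptic. If there are two of order $3$ with $r=2$, suppose also that the widths are even with sum $4$. Then, for some complex structure on $S^2$, there is an equivariant holomorphic map to $\mathbb H$.*

**Proof.** Fill in the punctures with trivial monodromy. If there is no cusp, the image is finite cyclic and a constant map will do.

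Otherwise choose a smooth equivariant map $f$ transverse to the edges of the Farey triangulation. Take it of the form $\frac n{2\pi i}\log t$ near the cusps, and of the form $t^{1/2}$ or $t^{r/3}$, in a disc coordinate, near the elliptic points. The inverse image of the edges is a graph in $S^2$. It consists of:

- arcs joining cusps;
- half-arcs joining a cusp to a point of order $2$;
- *closed* components, namely circles, and possibly a segment joining two points of order $2$.

If there is a closed component, some complementary region borders both a closed component and a component containing a cusp. Join them by an embedded path in the region. Its image lies in one Farey triangle. Slide its second endpoint along the boundary of the region. At each cusp the corresponding side of the triangle advances by one, so we can make both endpoints map to the same side. Pushing $f$ across this side along the path performs a band sum. A circle is absorbed, while a segment and an arc become two half-arcs. We may therefore assume there are no closed components.

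The map preserves orientation at the ends of the arcs and half-arcs, and is transverse along them. After a homotopy it is therefore an orientation-preserving local diffeomorphism near the graph.

Each region, with a collar removed, is now a planar surface mapping to an orbifold disc with a cone point of order $3$. Its boundary components cover the boundary of the disc with degrees $k_i>0$, their numbers of corners. Summing over the elliptic points in the region, monodromy gives
$$\sum r\equiv\sum k_i\pmod3.$$
Thus $\sum r\le\sum k_i$, unless the region contains two points with $r=2$.

This exception cannot occur. The widths would be even, so the monodromy would preserve the two-colouring of the Farey triangles. Each colour has two corners in all. The congruence then puts exactly one elliptic point in each colour.

For each region choose a rational function with poles of orders $k_i$, one zero of order $r$ for each elliptic point, and all other zeros of order $3$. Identify the region with the inverse image of a large disc, respecting the boundary coverings and the marked zeros. The cube root of the function is an orbifold map with the same monodromy as $f$.

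Relative to the boundary, the two maps can differ in homotopy only by an element of $\mathbb Z_3$ on each boundary component. Turning the identification of the $i$-th component by $1/k_i$ of a turn changes that element by a generator. So we can make the maps homotopic relative to the boundary.

We have deformed $f$ to an orientation-preserving branched map. Pull back the complex structure. **QED**

**Lemma 9.** *A pair with a ruling of horizontal degree $3$ is standard. So is one of degree $4$ whose monodromy satisfies the hypotheses of Lemma 8.*

**Proof.** Add the special fibres to the curve. Let $\pi$ be the projection and $P$ the set of special values. Outside $P$ we have a smooth family of marked Riemann spheres. It is determined by its monodromy and an equivariant map $f$ to Teichmüller space, which is a point or $\mathbb H$. This map is holomorphic near $P$.

Let $f'$ be an equivariant map which is holomorphic for some complex structure on $S^2$. After an isotopy fixing $P$, this structure agrees with the given one near $P$. We can also arrange $f'=f$ near the cusps, because each has the form $\frac n{2\pi i}\log t$ in a suitable coordinate.

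Join $f$ to $f'$ by equivariant maps $f_s$, unchanged near the cusps and holomorphic near $P$. Near a puncture with finite monodromy, use linear interpolation in a disc coordinate centred at a fixed point. Elsewhere use the contractibility of $\mathbb H$.

Pull back the universal family by $f_s$. At the cusps keep the given fillings. At another point of $P$, a cyclic base change makes the family extend smoothly. Fill it in with the minimal resolution of the cyclic quotient, adding the whole fibre to the curve. These pairs vary smoothly with $s$. For $s=0$ the pair differs from the given one by blow-ups and contractions in the special fibres. For $s=1$ it is a complex pair.

Consider the almost complex structures which induce the given structure on the fibres and the given orientation on the base, make the curve holomorphic, and are the given ones near the special fibres. They form a non-empty contractible set. So we can choose them smoothly in $s$, from the original structure to the integrable one.

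They are tamed, by the argument of Thurston and Gompf [G]. Indeed, take a class positive on all components of fibres. Over small discs it has representatives positive on $\ker d\pi$, Kähler near the special fibres. A partition of unity from the base patches them to a closed form $\eta$ with the same positivity. For an area form $\sigma$, the form $\pi^*\sigma+\varepsilon\eta$ is taming. **QED**

**Lemma 10.** *If some $a_i>\frac12$, then $(Y,D)$ is standard.*

**Proof.** By Lemma 9, only the rulings of §2 with $D_VF=4$ remain. Call a fibre *rigid* if it is reducible, lies in $D_V$, or contains a triple point of $D_V$. Triple points occur only in the plane case, on the exceptional section.

*There are at most two rigid fibres.* In the plane case, each passes through one of the at most two points where $C$ meets the exceptional section $R_0$.

In the other cases use $\rho(V)=1+\#R$. In (i) every fibre has exactly one component outside $R$, and in (ii) this holds with one exception. In such a reducible fibre, that component is the only $(-1)$-curve, so it has multiplicity at least $2$. Thus a section $R_0\subset R$ meets each such rigid fibre in a component of $D_V$. In (i), $R_0$ meets the rest of $D_V$ at most twice. In (ii), choose it to meet the rest only once. The assertion follows.

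*The other fibres can be made non-elliptic.* Suppose such a fibre meets $D_V$ with multiplicity at least $3$ at a point. Use product coordinates $(t,u)$ there, with $t$ on the base. Replace the germ of $D_V$ by its image under $(t,u)\mapsto(t+\varepsilon u,u)$.

The germ has multiplicity at most $2$, and its non-linear branches have isolated inflections. For small $\varepsilon\ne0$, all its local intersection numbers with fibres are therefore at most $2$. Over a surrounding annulus, interpolate the branches and make a small change of $J$ keeping them and the fibres holomorphic. This is an equisingular deformation of the pair. Now the marked points collide only in pairs, so these fibres are cusps or have trivial monodromy.

*It remains to treat two rigid fibres of order $3$ with $r=2$.* The monodromy permutes three points cyclically, which excludes (ii). The section $R_0$ has two vertical neighbours in $D_V$. So it is disjoint from the horizontal part $C_h$ of $C$, and $R_0^2=-e$ with $e\le2$.

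Contract all fibre components not meeting $R_0$. Then $C_h$ is a trigonal curve whose discriminant has $6e$ zeros. At a rigid fibre it has one branch, $u^3+b(t)u+c(t)=0$. The discriminant has order $\delta=2\operatorname{ord}c$, and $r\equiv-\delta\pmod3$. Hence $\delta\equiv4\pmod6$. It follows that $e=2$, that $\delta=4$ at both fibres, and that the widths have sum $4$.

In this model $C_h$ is singular on both rigid fibres. They are therefore reducible on $V$, as otherwise $C$ would have a triple point.

The $(-1)$-curve of such a fibre is not in $C$. If it were, the other components would belong to chains of type A, and the fibre would have multiplicities at most $2$, with multiplicity $2$ on the $(-1)$-curve. But $C_h$ is transverse to $R$ and $D_V$ has no triple point, so $C_h$ could not have a branch of degree $3$.

Consequently $C=C_h$ is irreducible. If $w$ is the weight of $R_0$, then $\lambda=(3+w)/2$ or $\lambda=3/(2-w/2)$. The coefficient $1/\lambda$ of $C$ in $\Delta$ lies strictly between $\frac12$ and $\frac23$. So $C$ is not a branch curve, and is rational. By the Hurwitz formula its normalisation has no further ramification, and all widths are even. Lemmas 8 and 9 apply. **QED**

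## §4. The remaining steps

Let $G$ be as in the theorem. Let $M'$ be the minimal resolution of $M/G_0$. It has $c_1=0$ and $b_1=0$, it is tamed by Lemma 2, and $N$ acts on it purely. Form $(Y,D)$ from $(M',N)$. By Lemmas 5 and 10, this pair is standard.

Let $\mathcal E$ be the negative definite curve contracted by $Y\to M/G$, and put $D^*=D\cup\mathcal E$. Then $Y\setminus D^*=(M\setminus\Sigma)/G$. For a pure action, $D^*=D$.

If $D^*$ is SNC, a path on $(Y,D^*)$ which is integrable near $D^*$ lifts to an invariant path on $M$. To see this, normalise $Y$ in the covering and let $W$ be the minimal resolution. This construction is monomial in coordinates adapted to $D^*$, so it can be performed along the path. The same is true of the contractions $W\to M$. Lemma 2 gives tameness. Likewise, paths on $(Y,D)$ lift to $M'$.

**Lemma 11.** *The curve $D^*$ is SNC. There is a path $J_t$ on $(Y,D^*)$, integrable near $D^*$, with the following properties: the lift of $J_0$ is tamed by $\omega$, the structure $J_1$ is integrable, and every irreducible $J_t$-curve of negative square not in $D$ is a $(-1)$-curve.*

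**Proof.** Take a path for $(Y,D)$, integrable near $D$. By (1), the only unwanted negative curves are $(-2)$-spheres disjoint from $D$. Each lifts to $m$ disjoint spheres in $M'$.

Suppose the action is pure. At $t=1$, $M$ is a K3 surface. Since $m\ge3$, the local Torelli theorem shows that the periods of its equivariant deformations fill an open subset of $\mathbb P(H^2(M,\mathbb C)_\chi)$. A class whose $m$ translates are independent is not orthogonal to a very general such period. So we can prolong the path until there is no unwanted sphere at its end.

No unwanted sphere lies in a regular neighbourhood of $D$, since its class would be both spanned by and orthogonal to the $D_i$. Such spheres have expected real dimension $-2$. A small generic perturbation for $t<1$, away from $D$, removes them all.

Now let $m\ge15$. No free $N$-orbit of curves in $M'$ can be negative definite. Indeed, it would span a regular representation. Together with $H^+$, Lemma 3 and Galois conjugation, this would give $22\ge m+\varphi(m)+1$, which is false. In particular there are no unwanted spheres.

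The components of $\mathcal E$ outside $D$ are thus $(-1)$-curves, disjoint by negative definiteness. Let $E$ be one of them. By (c) its class has a $J_t$-representative, and some component of this has negative intersection with $E$. That component has negative square and is not in $D$, so it is a $(-1)$-curve. By (c) its class is $E$. Hence $E$ persists, and it varies smoothly by automatic transversality.

We claim $ED=2$. Perturb $E$ to be transverse to $D$, and adjust the structure. Its inverse image in $M'$ is negative definite, so consists of spheres. These are cyclic covers of $E$ branched at all $ED$ points, since the monodromy about each $D_i$ is non-trivial. So $ED\le2$, and $\Delta E=1$ gives equality.

If $E$ met $D$ in a single point at some time, then $E\setminus D\cong\mathbb C$ would lift to a free orbit, which we have excluded. Thus $D^*$ is SNC throughout. Apply Lemma 1. **QED**

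To recover $\omega$ itself, we need a form of inflation (cf. [Bu]). We prove it by duality with currents.

**Lemma 12.** *On a closed almost complex 4-manifold, let $a=b+\sum c_i[C_i]$ be a finite sum, where $b$ is a taming class, $c_i\ge0$, and the $C_i$ are irreducible curves with $aC_i>0$. Then $a$ contains a taming form.*

**Proof.** By the Hahn–Banach argument of [Su], it suffices to show $a\Phi>0$ for each non-zero closed positive current $\Phi$. Write $\Phi(\beta)=\int\beta(u,Ju)\,d\mu(u)$, with $\mu$ a measure on the unit tangent bundle of a Hermitian metric.

We claim that, for an irreducible curve $C$, the part of $\Phi$ carried by $C$ is a multiple of $[C]$, and that $\Phi\cdot C\ge0$ if this part vanishes. Granting this, write $\Phi=\sum l_i[C_i]+\Phi'$, where $\Phi'$ has no mass on the $C_i$. Then
$$a\Phi=\sum l_i\,aC_i+b\Phi'+\sum c_iC_i\Phi'>0.$$

To prove the claim, identify a neighbourhood of the diagonal with one of the zero section of the tangent bundle, by $\xi(x,y)=\exp_x^{-1}y$. Rescaling a Thom form defined by a connection gives
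$$\tau_\varepsilon=\varepsilon^{-4}f(|\xi|/\varepsilon)\det(\nabla\xi)+O(\varepsilon^{-2}),$$
supported in $|\xi|\le4\varepsilon$, with $f\ge0$ and $f>0$ on $[0,3]$.

Let $u,v$ be unit vectors at $x,y$. Let $\theta$ be the sine of the angle between their complex lines, after parallel transport. Up to errors $O(\varepsilon)$, the map $\nabla\xi$ sends $u,Ju,v,Jv$ to $-u,-Ju,v,Jv$. Their determinant is therefore at least $\theta^2-c(\varepsilon\theta+\varepsilon^2)\ge\frac12\theta^2-c'\varepsilon^2$.

The area of $C$ in a ball of radius $4\varepsilon$ is $O(\varepsilon^2)$. Integrating against $\Phi\times[C]$ gives
$$\Phi\cdot C\ \ge\ \tfrac12\varepsilon^{-4}\iint f\theta^2-c\,\mu\{\operatorname{dist}(x,C)\le4\varepsilon\}.$$
Letting $\varepsilon\to0$ proves the second part of the claim.

Near a smooth point of $C$, let $\theta$ now measure the angle with $C$ at the nearest point. The same inequality gives $\int_{\operatorname{dist}\le2\varepsilon}\theta^2d\mu=O(\varepsilon^2)$. Let $\kappa_\varepsilon$ be a cut-off function of $\operatorname{dist}/\varepsilon$, falling from $1$ to $0$ on $[1,2]$. Its derivatives along $u$ and $Ju$ are $O((\theta+\varepsilon)/\varepsilon)$. By the Cauchy–Schwarz inequality,
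$$|\Phi(d\kappa_\varepsilon\wedge\beta)|\le c\,\mu\{\varepsilon\le\operatorname{dist}\le2\varepsilon\}^{1/2}\longrightarrow0 .$$
So along the smooth locus of $C$, the part of $\Phi$ carried by $C$ is closed and tangent to $C$. It is therefore a constant multiple of $[C]$.

Finally, $\Phi$ has no mass at a point. To see this, apply closedness to $\kappa(|x|/\varepsilon)\beta$, where $\beta$ vanishes at the point and $d\beta$ is positive there. **QED**

**Proof of the theorem.** Take the path of Lemma 11, and denote its lift to $M$ also by $J_t$. Identify $H^2(M,\mathbb R)^G$ with $\mathcal E^\perp\subset H^2(Y,\mathbb R)$. The class $a=[\omega]$ has positive square, and is positive on all $J_0$-curves outside $\mathcal E$.

It is also positive on every irreducible $J_t$-curve outside $\mathcal E$. For components of $D$ this is clear, and for curves of non-negative square it follows from the Hodge index theorem. Any other curve is a $(-1)$-curve, so its class is $J_0$-effective by (c). That representative cannot be supported in $\mathcal E$, because the class has negative square and meets each component of $\mathcal E$ non-negatively. Hence $a$ is positive on all $J_t$-curves in $M$.

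Let $b$ be an invariant taming class for $J_t$ on $M$. For small $\varepsilon$, the class $a-\varepsilon b$ is a positive combination of rational classes in $\mathcal E^\perp$ of positive square and area. By (a) it is a positive combination of $J_t$-curves. Lemma 12 and averaging give an invariant form in the class $a$ taming $J_t$.

The surface $(M,J_1)$ is K3. The class $a$ has type $(1,1)$, since it is invariant and $\chi\ne1$. It lies in the positive cone and is positive on all curves, so it contains an invariant Kähler form $\omega_1$.

By convexity and a partition of unity in $t$, there is a smooth path of invariant forms $\omega_t$ in the class $a$, taming $J_t$, from $\omega$ to $\omega_1$. The equivariant Moser theorem carries $J_1$ to the required complex structure. **QED**

**Proof of the corollary.** There is nothing to prove for $m\le14$. For $m\ge15$ the action is holomorphic, so the results recalled in the introduction apply. The two actions of order $38$ are not diffeomorphic: by [X, §3], the involution has connected fixed locus in one and disconnected fixed locus in the other. **QED**

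**Remark.** The natural complete statement would be that every action with $\chi\ne1$ is Kähler, and we do not prove this. We have not treated non-pure actions with $m\le14$, nor the pure actions of orders $2,3,4,6,8,12$ described in Lemma 5. For the latter, $K+\frac12D$ is effective, so the argument of §1 does not start.
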